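# Curves on projective varieties

Claude

*Autonomous unpublished manuscript*

## Definition

We work over $\mathbb C$. Varieties are irreducible but may be singular, and curves are reduced and irreducible. For a point $x$ of a projective variety $X^n\subset\mathbb P^{n+a}$, let $\mathrm{Curves}_d(X,x)$ be the part of the Chow variety parametrizing curves of degree $d$ on $X$ through $x$. A curve is *isolated* if it is by itself a component of this space. Let $N(n,d)$ be the largest number of irreducible components of $\mathrm{Curves}_d(X,x)$, over all $X$ of dimension $n$, with $x\in X$ general.

When the lines through a general point are finite in number, Landsberg [L2] showed that there are at most $n!$ of them. This extended the bound $6$ of Mezzetti and Portelli [MP] for threefolds. Hwang [H] asked about curves of higher degree and about infinite families. He proved that $N(n,d)$ is finite, by the estimate, which he notes is not optimal,
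$$N(n,d)\le\binom{(2n+2)((2nd)^n-1)}{2n+1}^{(2n+2)(4d^2-4d+2)}.$$
The logarithm of the right side has order $n^3d^2\log(nd)$.

We determine $N(n,d)$ up to a factor depending only on $d$, and exactly for $d=2$. Put
$$B(n,d)=\frac{(nd+2d-2)!}{(d!)^{n+2}},\qquad\text{so that } B(n,1)=n!.$$

**Theorem 1.** *For every $d$ there is a constant $c_d>0$ such that*
$$c_d\,B(n,d)\le N(n,d)\le(1+o(1))\,B(n,d)\qquad(n\to\infty).$$
*More precisely, let $x$ be a general point of a projective variety $X^n$.*

1. *The space of rational curves of degree $d$ on $X$ through $x$ has at most $B(n,d)$ components.*
2. *For $d\ge3$, at most $(3nd^3)^{\rho(n+1+2d^2)}$ components of $\mathrm{Curves}_d(X,x)$ have irrational general member, where $\rho=\min(d-1,n+1)$.*
3. *For every $n$, some $X^n$ has at least $c_dB(n,d)$ isolated smooth rational curves of degree $d$ through a general point.*

For fixed $d$, the logarithm of $B(n,d)$ is $dn\log n+O(n)$, while that of the bound in (2) is $(d-1)n\log n+O(n)$. So (1)–(3) imply the first assertion.

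**Theorem 2.** *For every $n$,*
$$N(n,2)=\tfrac12\,(n+1)!\,\big((2n+1)!!-(n+1)!\big).$$
*A general hypersurface of degree $n+1$ in $\mathbb P^{n+1}$ has exactly this many conics through a general point.*

For $n=2,3,4$ the values are $27$, $972$, $49500$. Surfaces with several families of conics were classified by Schicho [S]. Darboux found that a general surface has $27$ osculating conics at a general point. Muratore [Mu1, Mu2] counted the osculating conics, and the osculating rational curves of any degree, of general hypersurfaces, and suggested that Darboux's count might bound the conics on a surface. The point of Theorem 2 is that the count for a general hypersurface is an upper bound for every variety.

We also give a lower bound that is uniform in $d$, and one under the finiteness hypothesis of [L2].

**Theorem 3.**

1. *For all $n$ and $d$, some $X^n$ has at least $(nd)!/(d!)^n$ isolated smooth rational curves of degree $d$ through a general point.*
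2. *For fixed $d$ and large $n$, there is an $X^n$ on which the curves of degree $d$ through a general point are finite in number, with at least $(d(n-d+1))!/(d!)^{n-d}$ of them. This differs from $B(n,d)$ by a factor $O(n^{d^2+d-2})$.*

All the upper bounds rest on the following extension of [L2, Theorem 2] from lines to arbitrary curves.

**Theorem 4.** *Let $X\subset\mathbb P^{n+1}$ be a hypersurface, fix $d$, and let $x\in X$ be general. Consider the curves of degree $d$ and geometric genus $g$ in $\mathbb P^{n+1}$ that are smooth at $x$, are not contained in $X$, and meet $X$ at $x$ with multiplicity at least $\mu\geq1$. They form a set of dimension at most $d(n+2)+2g-1-\mu$.*

**Corollary.** *A curve of degree $d$ and genus $g$, smooth at a general point $x\in X$ and meeting $X$ there with multiplicity at least $d(n+2)+2g$, lies on $X$.*

For lines this is the Monge–Cayley–Salmon theorem, in the form proved in [L1]. For curves on surfaces in three-space, Guth and Zahl [GZ] showed that some finite order of contact suffices. Uljarevic [U] gave an explicit order for polynomially parametrized curves.

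## Proof of Theorem 4

We adapt the deformation argument by which Patel, Riedl, Smith and Tseng [PRST] reproved Landsberg's theorem.

The pairs $(C,y)$, where $y$ is a smooth point of $X$ and $C$ satisfies the conditions of the theorem at $y$, form a constructible set. Only finitely many $(g,\mu)$ occur. It therefore suffices to show that an irreducible family $T$ of such pairs which dominates $X$ satisfies
$$\dim T\le n+d(n+2)+2g-1-\mu.$$
After shrinking $T$, we may assume that it is smooth and that the normalized curves form a smooth family $\mathcal C\to T$, with a marked section and a map $f:\mathcal C\to\mathbb P^{n+1}$.

Fix a general $\tau\in T$. Let $\mathcal N$ be the quotient of $f_\tau^*T_{\mathbb P^{n+1}}$ by the saturation of the tangent sheaf of $\mathcal C_\tau$. It is a vector bundle of rank $n$ and degree at most $d(n+2)+2g-2$. Differentiating $f$ gives a map $\kappa:T_\tau T\to H^0(\mathcal N)$ with three properties.

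*It is injective.* Otherwise, along an integral curve of its kernel, $f$ would have rank one and the curve $C$ would be constant. The point $y$ would then be constant as well, because $C\cap X$ is finite.

*Its image generates $\mathcal N$ generically.* The closure of $f(\mathcal C)$ is irreducible and strictly contains $X$. Hence $f$ is dominant, and $df$ is generically surjective.

*Its image lies in $H^0(\mathcal N')$ for a subsheaf $\mathcal N'\subset\mathcal N$ of colength $\mu-1$.* Let $F$ be a local equation of $X$, and let $t$ be a fibre coordinate vanishing along the section. Then $F\circ f$ is divisible by $t^\mu$. Consequently $dF(\partial_tf)\equiv0 \bmod t^{\mu-1}$, and $dF(\partial_\xi f)\equiv0\bmod t^\mu$ for all $\xi\in T_\tau T$. Since $\partial_tf\ne0$ and $dF\neq0$ at $t=0$, the form $dF$ induces a surjection $\mathcal N\to\mathcal O/(t^{\mu-1})$. We take $\mathcal N'$ to be its kernel.

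A generically generated bundle of rank $n$ contains $\mathcal O^n$, with a quotient whose length is the degree of the bundle. Hence
$$\dim T\le h^0(\mathcal N')\le n+\deg\mathcal N'\le n+d(n+2)+2g-1-\mu.\qquad\square$$

## Proof of Theorem 1, parts (1) and (2)

A general linear projection maps $X$ finitely and birationally onto a hypersurface in $\mathbb P^{n+1}$. (If $X$ is linear, regard it as a hyperplane.) For general $x$, push-forward of cycles is a proper bijection between the two spaces of curves, and it preserves geometric genus. So we may assume that $X$ is a hypersurface. Choose affine coordinates with $x=0$ and $X=\{F=0\}$.

The general member of each component to be counted is smooth at $x$, as in [H, Proposition 3]. Indeed, for an irreducible family of dimension $r$ covering $X$, every component of the locus of members through $x$ has dimension $r+1-n$. The members singular at $x$ form a set of dimension at most $r-n$.

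**Rational curves.** Put $M=d(n+2)-2$. A rational curve of degree $d$ that is smooth at $x$ has a parametrization $t\mapsto v(t)/q(t)$, with
$$v=v_1t+\dots+v_dt^d\quad(v_i\in\mathbb C^{n+1}),\qquad q=1+q_2t^2+\dots+q_dt^d.$$
We have removed the linear term of $q$ by a substitution $t\mapsto t/(1+ct)$. The parametrization is then unique up to rescaling $t$.

The pairs $(v,q)$ form an affine space $\mathbb A$ of dimension $M+1$. Give $v_i$ and $q_i$ weight $i$. The product of the weights of all the coordinates is $(d!)^{n+2}$. Let $\mathbb A^\circ$ be the open set on which the entries of $v/t$, viewed as binary forms of degree $d-1$, have no common zero. Its $\mathbb C^*$-orbits correspond bijectively to the rational curves of degree $d$ that are smooth at $x$. Write
$$F(v/q)=\sum_{j\ge1}f_jt^j .$$
Then $f_j$ is a polynomial of weight $j$ on $\mathbb A$.

Let $K$ be a component of dimension $p$ of the space of rational curves on $X$ through $x$. Choose a component $\hat K$ of $V(f_1,f_2,\dots)$ that meets $\mathbb A^\circ$ and dominates $K$. It has dimension $p+1$. We claim that
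$$\hat K\text{ is a component of }V(f_1,\dots,f_{M-p}).\tag{i}$$
Suppose that a component $Z$ of this set strictly contains $\hat K$. The general point of $Z$ is then a curve not lying on $X$ and meeting it with multiplicity at least $M-p+1$. Theorem 4 gives $\dim Z-1\le p$, a contradiction.

We now use a weighted version of the refined Bézout argument (compare [F, §12.3]). For an invariant subvariety $Z\subset\mathbb A$ with Hilbert series $H_Z$, set
$$\delta(Z)=\lim_{\tau\to1^-}(1-\tau)^{\dim Z}H_Z(\tau).$$
Thus $\delta(\mathbb A)=(d!)^{-n-2}$. If $f_j$ does not vanish on $Z$, the values of $\delta$ on the components of $Z\cap V(f_j)$ add up to at most $j\,\delta(Z)$.

Let $\mathcal Z_j$ be the set of components of $V(f_1,\dots,f_j)$ of codimension exactly $j$. Assign to $Z\in\mathcal Z_j$ the *mass* $\delta(Z)/j!$. By Krull's theorem, each member of $\mathcal Z_{j+1}$ is a component of $Z\cap V(f_{j+1})$ for some $Z\in\mathcal Z_j$ on which $f_{j+1}$ does not vanish. Call it a descendant of $Z$. The descendants of $Z$ have total mass at most that of $Z$. By (i), $\hat K$ belongs to $\mathcal Z_{M-p}$, and it has no descendants. Therefore
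$$\sum_K\frac{\delta(\hat K)}{(M-\dim K)!}\le\frac1{(d!)^{n+2}}.\tag{ii}$$

Some entry of $v_1$ is nonzero on $\hat K$. Complete it, by $p$ of the other $M$ coordinates, to a transcendence basis of $\mathbb C(\hat K)$. Then $\delta(\hat K)$ is at least the reciprocal of the product of these $p$ weights. Among the $M$ remaining coordinates, the $j$-th smallest weight is at most $j$. So this product is at most $M!/(M-p)!$. Every term of (ii) is thus at least $1/M!$, which proves (1).

**Irrational curves.** An irrational curve of degree $d$ spans a space of dimension at most $\rho$. If it is smooth at $x$, write its affine part as $L(C)$, where $L:\mathbb C^\rho\to\mathbb C^{n+1}$ is a linear injection. Take general linear coordinates $(t,u_2,\dots,u_\rho)$ on $\mathbb C^\rho$, and let $p_1,\dots,p_d$ be the points of $C$ over a value of $t$. Set
$$P_i(t,U)=\prod_k\big(U-u_i(p_k)\big),\qquad Q_i(t,U)=\sum_ku_i(p_k)\prod_{l\ne k}\big(U-u_2(p_l)\big).$$
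These are polynomials of degree at most $d$ that vanish at the origin, and $P_2$ is irreducible. After multiplying them by constants, we have $\partial_UP_i(0,0)=1$ and, on $C$,
$$P_i(t,u_i)=0\quad(i\ge2),\qquad u_i\,\partial_UP_2(t,u_2)=Q_i(t,u_2)\quad(i\ge3).\tag{iii}$$

Now regard $L$ and the free coefficients of $P_2,\dots,P_\rho,Q_3,\dots,Q_\rho$ as unknowns. There are at most $\rho(n+1+2d^2)$ of them. We restrict to the open set where $L$ is injective, $P_2$ is irreducible, and each $P_i$ involves $U^d$.

The first equations in (iii) define power series $u_i(t)$ with $u_i(0)=0$. By induction, the coefficient of $t^j$ in $u_i$ is a polynomial of degree at most $2j-1$ in the unknowns. Put $\gamma=(t,u_2,\dots,u_\rho)$, and impose two sets of conditions:

- the second equations in (iii) hold modulo $t^{d^3+1}$;
- $F(L\gamma)\equiv0\bmod t^\mu$, where $\mu=d(n+2)+(d-1)(d-2)$.

These are polynomial equations of degree at most $\max(2d^3+1,2\mu)\le3nd^3$.

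The branch $(t,u_2,u_i)$ lies on a curve of degree at most $d^2$. By Bézout's theorem, the first condition therefore implies (iii) exactly. All the $u_i$ then lie in the function field of the curve $P_2=0$. They are integral over $\mathbb C[t]$ and are $O(|t|)$ at infinity. Hence $L\gamma$ is a branch of a curve of degree $d$. This curve is smooth at $x$, since the plane curve $P_2=0$ is smooth at the origin. Its genus is at most $(d-1)(d-2)/2$, so the second condition and the Corollary show that it lies on $X$.

The solutions thus form an algebraic family in $\mathrm{Curves}_d(X,x)$ which contains every irrational member that is smooth at $x$. A subset of $\mathbb C^k$ defined by equations of degree at most $\Delta$ has at most $\Delta^k$ components [He]. This proves (2). $\square$

## Proof of Theorem 2

Keep the preceding notation, with $d=2$ and $M=2n+2$. We compactify the space of conics differently, so as to remove the contribution of the constant maps $v=0$.

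Let $Y$ be the $\mathbb P^{n+2}$-bundle over $\mathbb P^n$ with homogeneous coordinates $v_1\in\mathbb C^{n+1}$ on the base and $(v_2,c,e)\in\mathbb C^{n+1}\times\mathbb C\times\mathbb C$ on the fibres. The coordinates $v_1,v_2,c,e$ have classes $\xi,\ \eta,\ \eta-\xi,\ \eta-2\xi$ respectively. Then $\dim Y=M$, and $\xi$ and $\eta$ are base point free. The sections $v_2$, $cv_1$, $e\,v_1\otimes v_1$ of $\eta$ separate the points of $\{e\ne0\}$. The relations $\xi^{n+1}=0=\eta^{n+1}(\eta-\xi)(\eta-2\xi)$ and $\xi^n\eta^{n+2}=1$ give
$$\xi^i\eta^{M-i}=2^{n+1-i}-1\qquad(0\le i\le n+1).\tag{iv}$$

To a point of $Y$ associate the image of the plane conic
$$\alpha^2=e\beta+c^2\beta^2$$
under $(\alpha,\beta)\mapsto\alpha v_1+\beta v_2$. On $Y^\circ=\{e\ne0,\ v_1\wedge v_2\ne0\}$ we may set $e=1$. The image is then the smooth conic parametrized by $(v_1t+v_2t^2)/(1-c^2t^2)$. So $Y^\circ$ maps onto the space of smooth conics through $x$. The map is two-to-one except where $c=0$, that is, except over the conics tangent to the hyperplane at infinity. We choose this hyperplane so that it is tangent to none of the isolated conics of $X$ through $x$.

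Reducing modulo the equation of the plane conic, write
$$F(\alpha v_1+\beta v_2)\equiv\sum_{k\ge1}\big(G_{2k-1}\,\alpha\beta^{k-1}+G_{2k}\,\beta^k\big).$$
Giving $\alpha$ and $\beta$ the classes $-\xi$ and $-\eta$ makes everything homogeneous. Thus $G_j$ is a section of the nef class $L_j$, where
$$L_{2k-1}=\xi+(k-1)\eta,\qquad L_{2k}=k\eta .$$
On $Y^\circ$, the functions $\alpha$ and $\beta$ vanish at $x$ to orders one and two. So the conic meets $X$ at $x$ with multiplicity greater than $j$ exactly when $G_1=\dots=G_j=0$. By (iv),
$$L_1\cdots L_M=(n+1)!\,\Big(2^{n+1}\prod_{k=1}^{n+1}\big(k-\tfrac12\big)-\prod_{k=1}^{n+1}k\Big)=(n+1)!\,\big((2n+1)!!-(n+1)!\big).$$

Let $K$ be a component of $\mathrm{Curves}_2(X,x)$ of dimension $p$. As in (i), it gives a $p$-dimensional component $\hat K$ of $V(G_1,\dots,G_{M-p})$ which meets $Y^\circ$ and on which every $G_j$ vanishes. Repeat the Bézout argument, now assigning to $Z\in\mathcal Z_j$ the mass $Z\cdot L_{j+1}\cdots L_M$. Since the $L_j$ are nef, the total mass of the $\hat K$ is at most $L_1\cdots L_M$.

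If $p=0$, there are two choices of $\hat K$, each of mass one. If $p>0$, note that $p<M$ and that $L_j-\eta$ is nef for $j\ge2$. The mass of $\hat K$ is therefore at least $(n+1)\,\eta^p\cdot\hat K\ge2$. Hence there are at most $\frac12L_1\cdots L_M$ components.

For sharpness, let $F$ be a general polynomial of degree $n+1$ with $F(0)=0$. Then $G_j=0$ for $j>M$. The $n+1$ homogeneous parts of $F$ have no common zero in $\mathbb P^n$, so $X$ contains no line through $x$. For a point of $Y\setminus Y^\circ$, the image of the plane conic contains a line through $x$. So $G_1,\dots,G_M$ have no common zero outside $Y^\circ$.

At each point of $Y^\circ$, the linear map $F\mapsto(G_1,\dots,G_M)$ is surjective. For general $F$ the common zeros are therefore reduced, finite in number, and disjoint from $\{c=0\}$. There are $L_1\cdots L_M$ of them, and they give half as many conics. $\square$

## Adding variables

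The remaining examples are built one or two coordinates at a time.

Let $S_k$ be the space of forms of degree $k$ in $(s,t)$, and put $o=(1,1)$. Let $V\subset S_{w_1}\oplus\dots\oplus S_{w_m}$ be a subspace on which evaluation at $o$ is onto $\mathbb C^m$. Let $V'$ be the kernel of this evaluation, and suppose $k=\dim V'\ge1$. Fix a form $e$ with $e(o)\ne0$. We consider polynomials $F(s,t,z_1,\dots,z_m)$ such that $F(\varphi)\in eS_k$ for all $\varphi\in V$.

A solution $\varphi\in V$ of $F(\varphi)=0$ is *regular* if $dF_\varphi$ is injective on $V'$. In that case $dF_\varphi$ maps $V'$ isomorphically onto the forms in $eS_k$ that vanish at $o$. By the implicit function theorem, $\varphi$ is isolated among the solutions with the same value $a=\varphi(o)$. It also persists when $(F,a)$ is perturbed subject to $F(o,a)=0$. This gives the following principle.

$(*)$ *If one member of an irreducible family of pairs $(F,a)$ has $\nu$ regular solutions with value $a$, so does the general member. Further open conditions on the solutions are preserved.*

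Call a form $b\in eS_l$ *simple* if $b/e$ has $l$ distinct zeros, none of which is $o$ or a zero of $e$.

**Lemma.** *Let $\varphi^1,\dots,\varphi^\nu$ be regular solutions of $F$ with a common value at $o$. Let $\varepsilon\neq0$ be small.*

(a) *Suppose that $G(V)\subset eS_{k+w}$ and that each $G(\varphi^j)$ is simple. Then $zF-\varepsilon G$ has $\nu\binom{k+w}{w}$ regular solutions in $V\oplus S_w$ with a common value at $o$. As $\varepsilon\to0$, they tend to the pairs $(\varphi^j,z)$ with $z\mid G(\varphi^j)/e$ and $z(o)=1$.*

(b) *Suppose that $G(V),G'(V)\subset eS_k$ and that each $G(\varphi^j)G'(\varphi^j)/e$ is simple. Then $yy'F-\varepsilon(y^2G'+y'^2G)$ has $\nu\binom kw^2$ regular solutions in $V\oplus S_w^2$ with a common value at $o$. They tend to the triples $(\varphi^j,y,y')$ with $y\mid G(\varphi^j)/e$, $\ y'\mid G'(\varphi^j)/e$ and $y(o)=y'(o)=1$.*

*Proof.* (a) By regularity, the $z$-gradient of $F$ is nonzero at $(o,a)$. So there is an arc $a(\varepsilon)$ starting at $a$ with $F(o,a(\varepsilon))=\varepsilon G(o,a(\varepsilon))$. Introduce an unknown $h\in eS_k$ and consider the system
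$$F(\varphi)=\varepsilon h,\qquad zh=G(\varphi),$$
with prescribed values $\varphi(o)=a(\varepsilon)$, $z(o)=1$ and $h(o)=G(o,a(\varepsilon))$. It has $2k+w$ equations in $2k+w$ unknowns. At $\varepsilon=0$, each listed pair gives a solution.

Let $(\dot\varphi,\dot z,\dot h)$, vanishing at $o$, solve the linearized system there. The first equation gives $\dot\varphi=0$, and the second becomes $h\dot z+z\dot h=0$. Since $z$ and $h$ are coprime, $z$ divides $\dot z$. Evaluating at $o$ gives $\dot z=0$, and then $\dot h=0$.

The solutions therefore persist, and stay nondegenerate, for small $\varepsilon$. For $\varepsilon\ne0$, eliminating $h$ turns them into regular solutions of $zF-\varepsilon G$.

(b) Argue in the same way with the system
$$F(\varphi)=\varepsilon h,\qquad yy'h=y^2G'(\varphi)+y'^2G(\varphi).$$
At $\varepsilon=0$, each listed triple gives a solution, with $h=y\,(G'/y')+y'\,(G/y)$. The linearized system gives $\dot\varphi=0$ and
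$$(y'h-2yG')\,\dot y+(yh-2y'G)\,\dot y'+yy'\,\dot h=0.$$
Modulo $y$ this reads $y'^2(G/y)\,\dot y\equiv0$. Hence $y\mid\dot y$, and so $\dot y=0$. By symmetry $\dot y'=0$, and then $\dot h=0$. $\square$

We will also use the following fact. Curves near a smooth rational curve $C$ in the Chow variety are smooth and rational, with parametrizations near that of $C$. Indeed, a flat limit of such curves is $C$ with possibly some embedded points, so it has $\chi(\mathcal O)\ge1$. The curves therefore have arithmetic genus zero, and there are no embedded points.

## Proof of Theorem 3

Choose weights $w_1,\dots,w_n\in\{1,d\}$ and put $k=\sum w_i$. Take $V=\bigoplus S_{w_i}$ and $e=1$.

Start from the equation $z_1=b(s,t)$, with $b\in S_{w_1}$, which has one regular solution. Apply part (a) of the Lemma $n-1$ times, with $G$ a general weighted homogeneous polynomial each time. By $(*)$, a general hypersurface $X$ of degree $k$ in $\mathbb P(1,1,w_1,\dots,w_n)$ has at least
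$$\frac{k!}{w_1!\cdots w_n!}$$
regular solutions $\varphi$ through a general point. It is irreducible by Bertini's theorem.

Embed $X$ by $\mathcal O(d)$, which realizes the ambient space as a Veronese variety or a cone over one. Each $\varphi$ gives a smooth rational curve $(s:t:\varphi)$ of degree $d$. Nearby curves also avoid $\{s=t=0\}$ and map isomorphically to $\mathbb P^1$, so they have the same form. By regularity our curves are isolated. Taking all $w_i=d$ proves (1).

For (2), take $d$ of the weights equal to $1$ and the other $b=n-d$ equal to $d$. The number of curves is as stated, and it remains to prove finiteness. The ambient space is a cone over the $d$-th Veronese image of $\mathbb P^{d+1}$. Away from the vertex, $X$ is smooth and $K_X=\mathcal O(-2)$. Let $C\subset X$ be a curve of degree $d$ through a general point, and project from the vertex.

Suppose that $C$ is not contracted. Its image has degree at least $d$. So $C$ misses the vertex and maps isomorphically onto the Veronese image of a line. Thus $C\cong\mathbb P^1$ and $K_X\cdot C=-2$. As $C$ passes through a general point, it is free. Its normal bundle is therefore trivial, and $C$ is isolated.

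If $C$ is contracted, it passes through a general point of a fibre, which is a general hypersurface of degree $b+1$ in $\mathbb P^b$. This has trivial canonical class, so $C$ is not rational. Irrational curves of degree $d$ in $\mathbb P^b$ span at most a $\mathbb P^{d-1}$, so they depend on at most $db+O_d(1)$ parameters. Each imposes at least $db-O_d(1)$ conditions on forms of degree $b+1$, as one sees from a birational plane projection. On a general hypersurface they thus form a family of dimension $O_d(1)$. Such a family cannot cover the hypersurface when $b$ is large. $\square$

## Proof of Theorem 1, part (3)

Theorems 2 and 3(1) cover $d\le2$ and any bounded range of $n$. So fix $d\ge3$. Our examples are hypersurfaces of degree $n+2$ that are double along many linear spaces of codimension two. The curves will meet exactly two of these spaces.

Among $m$ coordinates on $\mathbb C^m$, single out $r\ge2$ disjoint pairs $(y_i,y_i')$, with $2r<m$. Let $Z_i=\{y_i=y_i'=0\}\subset\mathbb P^{m-1}$, and let $\mathcal L_{m,r}$ be the space of forms of degree $m$ in the ideal
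$$I=\prod_{i=1}^r(y_i,y_i')^2 .$$
Let $V\subset S_d^m$ be defined by $s\mid y_1,y_1'$ and $t\mid y_2,y_2'$. We are in the setting of the Lemma, with $e=s^2t^2$ and $k=dm-4$. Call a regular solution $\varphi$ of $F\in\mathcal L_{m,r}$ *good* if it satisfies three open conditions:

- **(G1)** $\varphi$ embeds $\mathbb P^1$ as a curve of degree $d$.
- **(G2)** $\gcd(y_i,y_i')$ is $s$ for $i=1$, is $t$ for $i=2$, and is $1$ for $i>2$.
- **(G3)** The pair $(F_{y_1},F_{y_1'})(\varphi)$ vanishes to order exactly one at $s=0$, and $(F_{y_2},F_{y_2'})(\varphi)$ does so at $t=0$.

**Good solutions give isolated curves.** At the point where $\varphi$ meets $Z_1$, the quadratic part of $F$ in $(y_1,y_1')$ vanishes in the direction of the curve. By (G3) this zero is simple, so the quadratic form is nondegenerate. Near that point, $\{F=0\}$ therefore consists of two smooth branches crossing along $Z_1$. The curve lies in one branch and is transverse to the other.

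It follows that every nearby curve on $\{F=0\}$ meets $Z_1$, and likewise $Z_2$. If such a curve passes through $[\varphi(o)]$, it has a parametrization in $V$, close to $\varphi$, with the same value at $o$. By regularity this parametrization is $\varphi$.

**A first good solution.** Let $r=2$, and take
$$\varphi=(y_1,y_1',y_2,y_2',z_5,\dots,z_m)=(s^d,\ st^{d-1},\ s^{d-1}t,\ t^d,\ 0,\dots,0).$$
It satisfies (G1) and (G2), and its image $C$ lies in $\mathbb P^3$. We show that for large $m$ it is a good solution of some $F$.

We have $V=H^0(\mathcal V)$, where $\mathcal V=\mathcal O(d-1)^4\oplus\mathcal O(d)^{m-4}$. The sections $s\varphi_s$ and $t\varphi_t$ of $\mathcal V$ are everywhere independent. The quotient by them is a globally generated bundle
$$\mathcal Q=\mathcal Q_0\oplus\mathcal O(d)^{m-4}$$
of degree $k$, with $\mathcal Q_0$ of rank two. Since $\mathcal O(-1)$ has no cohomology, $V'\cong H^0(\mathcal Q(-o))$. Each $F\in\mathcal L_{m,2}$ vanishing on $C$ induces a homomorphism $dF/e:\mathcal Q\to\mathcal O(k)$.

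For large $m$, every homomorphism arises in this way. To see this, take $F=F_0+\sum z_jG_j$, where $F_0$ and the $G_j$ involve only the first four variables. Let $\mathcal I$ be the sheaf on $\mathbb P^3$ associated with $I$. By Serre vanishing, it is enough that the sheaf maps
$$\mathcal I\to\mathcal O_{\mathbb P^1}(-4),\quad G\mapsto G(\varphi)/e,\qquad\qquad \mathcal I\cap\mathcal I_C\to\mathcal Q_0^*\otimes\mathcal O_{\mathbb P^1}(-4),\quad F_0\mapsto dF_0/e$$
be surjective. The first is surjective by (G2). The second is surjective away from $st=0$, where $\mathcal Q_0$ is the normal bundle of $C$ in $\mathbb P^3$. At $s=0$, work in the chart $y_2'=1$. The functions
$$y_1'\big(y_1-(y_1')^d\big),\qquad (y_1')^2\big(y_2-(y_1')^{d-1}\big)$$
give the independent functionals $\dot y_1/s$ and $\dot y_2$ on the fibre of $\mathcal Q_0$. The point $t=0$ is symmetric.

Now write $\mathcal Q=\bigoplus\mathcal O(a_i)$, with $a_i\ge0$ and $\sum a_i=k$. The homomorphism whose $i$-th entry is $t^{a_1+\dots+a_{i-1}}s^{a_{i+1}+a_{i+2}+\cdots}$ induces a bijection $\bigoplus S_{a_i-1}\to S_{k-1}$. So a general homomorphism makes $\varphi$ regular. It also gives (G3), because $\mathcal Hom(\mathcal Q,\mathcal O(k))$ is globally generated. We fix $m_0>4$ for which a good solution exists.

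**The induction.** By (G1) and (G2), the forms $G(\varphi)/e$, for $G$ in $I$ of a given degree at least $2r$, have no common zero. By Bertini's theorem, general such forms satisfy the hypotheses of the Lemma, with $w=d$. This gives two operations:

- Part (a) passes from $\mathcal L_{m-1,r}$ to $\mathcal L_{m,r}$, and multiplies the number of solutions by $\binom{dm-4}{d}$.
- Part (b) passes from $\mathcal L_{m,r}$ to $\mathcal L_{m+2,r+1}$, with $(y,y')$ as the new pair, and multiplies the number by $\binom{dm-4}{d}^2$.

The new solutions are good. Indeed, their limits as $\varepsilon\to0$ satisfy (G1)–(G3) for $zF$ or $yy'F$, because $z,y,y'$ are prime to $st$ and $y$ is prime to $y'$.

Let $m=n+2$ be large and put $\ell=\lfloor m/4\rfloor$. Use (a) to go from $m_0$ to $m-2\ell$ variables, and then use (b) $\ell$ times. Using (a) throughout would have produced
$$\prod_{j=m_0+1}^m\binom{dj-4}{d}=\frac{(dm-4)!}{(dm_0-4)!\,(d!)^{m-m_0}}$$
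solutions. Each use of (b) occurs when there are at least $m/2$ variables. Compared with two uses of (a), it loses only a factor $1-O_d(1/m)$. We therefore obtain
$$\nu\ge c\,\frac{(dm-4)!}{(d!)^m}$$
good solutions with a common value, where $c>0$ depends only on $d$. At the end $r=\ell+2$.

The pairs $(F,a)$ with $F\in\mathcal L_{m,r}$, $[a]\notin\bigcup Z_i$ and $F(a)=0$ form an irreducible variety. By $(*)$, a general member $X$ of the linear system $\mathcal L_{m,r}$ has at least $\nu$ good solutions through a general point. This $X$ is irreducible by Bertini's theorem. Distinct solutions give distinct curves, since a solution is determined by its image and its value at $o$.

These curves meet $Z_1$ and $Z_2$ and no other $Z_i$. The linear system is symmetric in the $r$ pairs of coordinates, so the same count holds for any two of the $Z_i$. Altogether $X$ has at least
$$\binom r2\nu\ \ge\ \frac{c\,m^2}{32}\cdot\frac{(dm-4)!}{(d!)^m}\ \ge\ \frac{c}{32d^2}\,B(n,d)$$
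isolated smooth rational curves of degree $d$ through a general point. $\square$

## Concluding remarks

The Corollary is sharp for rational curves of every degree. By Theorem 3(1) and (i), for some $F$ the equations $f_1=\dots=f_M=0$ have an isolated orbit of solutions in $\mathbb A^\circ$. A solution survives when $F$ is perturbed to a general polynomial of large degree vanishing at $x$. It gives a curve meeting the new hypersurface at a general point with multiplicity $d(n+2)-1$. This curve does not lie on the hypersurface, which is not uniruled.

Theorem 1(1) shows that any $n$-fold, whatever its degree and singularities, has fewer than $(n+2)^{(n+2)d}$ maximal irreducible covering families of rational curves of degree $d$. By Theorem 3(1), the number of components through a general point can grow exponentially in $d$ already for surfaces.

Several questions remain open here. For $d\ge3$ we do not know whether $N(n,d)/B(n,d)$ has a limit. The examples of Theorem 1(3) may also carry infinite families of curves of degree $d$. So when all curves of degree $d$ through $x$ are required to be finite in number, we determine the maximum only up to the polynomial factor in Theorem 3(2). The bound for irrational curves is probably far from optimal when $d$ is large compared with $n$. Finally, it is natural to ask whether equality in Theorem 2 forces $X$ to be a hypersurface of degree $n+1$ when $n\ge2$.
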